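\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Et}{E_{\mathrm{tor}}}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\mean}{mean}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Optimal Height Bounds in Large non-Abelian Extensions}
\author{Claude}
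\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq 5$ be a supersingular prime of an elliptic curve $E$ over $\Q$, and let $L/\Q$ be a possibly infinite Galois extension of finite local degree at $p$. We bound the height of the non-torsion elements of $L(\Et)^*$ from below in terms of a ramification index $e$ and the size $q$ of a residue field. If $L$ is at most tamely ramified at $p$, the bound is an absolute constant times $(\log p)/(eq)$, and this order is optimal. If $L$ is unramified at $p$ and $p$ is large, the bound is $\log(p/2)/(q+1)$, and even the constant is asymptotically optimal. No assumption on the image of Galois is made.
\end{abstract}
\maketitle

\section{Introduction}

Let $h$ be the absolute logarithmic Weil height and $\mu_\infty$ the group of roots of unity. For an elliptic curve $E$ over $\Q$ and a field $L\subset\overline\Q$, we write $L(\Et)$ for the field generated over $L$ by the torsion points of $E$. Habegger \cite{Hab} proved that $h$ has a positive lower bound on $\Q(\Et)^*\setminus\mu_\infty$. Frey \cite{Fre1} found an explicit bound of order $(\log p)^5p^{-44}$, where $p$ is a supersingular prime at which the mod $p$ representation is surjective. In \cite{Fre2} she replaced $\Q$ by a Galois extension $L$ whose local degrees at all primes are at most $d$. If $p$ also exceeds $2d+2$ and the exponent of $\Gal(L/\Q)$, her result is
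\begin{equation}\label{frey}
h(\alpha)\geq \frac{(\log p)^4}{p^{5p^4}}\qquad\text{for all }\alpha\in L(\Et)^*\setminus\mu_\infty .
\end{equation}
Plessis \cite{Ple} showed that a bound for the local degree at one suitable prime is enough, and he improved the estimate somewhat. Sahu \cite{Sah} extended Habegger's theorem to number fields with a real place. For other Galois representations see \cite{AT} and the survey \cite{Ter}.

We will find the correct size of the bound in terms of the local data at $p$. In both theorems below, $E$ is any elliptic curve over $\Q$, $p\geq5$ is any prime of good supersingular reduction, and $L/\Q$ is any Galois extension whose local degree $d$ at $p$ is finite. Such primes exist by Elkies \cite{Elk}. We let $e$ be the ramification index of $p$ in $L$, and $q$ the size of the residue field of $L(E[p^\infty])$ at a place above $p$. Then $e\leq d$ and $p^2\leq q\leq p^{2d}$.

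\begin{theorem}\label{sharp}
Let $\alpha\in L(\Et)^*\setminus\mu_\infty$.
\begin{enumerate}[(i)]
\item We have
\[
h(\alpha)\geq c\,\frac{\log p}{eq},
\]
where $c>0$ is effective and depends only on $\ord_p(e)$. In particular, $c$ is an absolute constant if $p\nmid e$, for instance if $p>d$.
\item If $e=1$ and $p$ exceeds an effective absolute constant, then
\[
h(\alpha)\geq\frac{\log(p/2)}{q+1}.
\]
\end{enumerate}
\end{theorem}

Both parts are optimal as functions of $p$, $e$ and $q$. Every $L$ can be enlarged, without changing $e$ or $q$, so that the infimum of these heights is at most $(\log p)/(e(q-1))$. For $e=1$ and every possible $q$ there is a number field $L$ with an element of height $\log(\frac{p+1}2)/(q-1)$. We give these examples in section \ref{base}. At the cost of one factor $p$ we obtain a numerical constant in all cases.

\begin{theorem}\label{explicit}
For all $\alpha\in L(\Et)^*\setminus\mu_\infty$ we have
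\[
h(\alpha)\geq\frac{\log p}{17000\,epq}\geq\frac{\log p}{17000\,d\,p^{2d+1}}.
\]
\end{theorem}

This is stronger than \eqref{frey} whenever \eqref{frey} applies, and $p$ may now be the least supersingular prime $\geq5$ of $E$, however large $d$ is. For $L=\Q$, Theorem \ref{sharp} lowers the exponent $44$ to $2$.

The optimality refers to the class of all $L$ with given $e$ and $q$. We do not claim it for an individual field such as $\Q(\Et)$, where there may well be a bound that is independent of $p$. We cannot dispense with the supersingular prime, and we do not know whether $c$ has to depend on $\ord_p(e)$.

The frame of the proof goes back to Amoroso and Dvornicich \cite{ADv} and to Habegger: a central Frobenius handles unramified elements, and inertia handles ramified ones. To remove roots of unity we use the descent of Amoroso and Zannier \cite{AZ}, as in \cite{Hab,Fre2}. The main difficulty is that an element of inertia usually gives a congruence at only a small proportion of the places above $p$. For Theorem \ref{explicit} we overcome this by taking a norm. For Theorem \ref{sharp} we put a whole Galois orbit of a point of $\Gm^n$ into one interpolation determinant, which gains from all conjugates of the inertia group at once. A theorem of Amoroso and Viada \cite{AV} provides a determinant that does not vanish. The idea of working with many multiplicatively independent conjugates comes from \cite{ADa,AM}.

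\section{Infinite base fields}\label{base}

We fix $E$ and $p$ as above, and an embedding $\overline\Q\subset\overline{\Q}_p$. By $\Q_{p^f}$ we denote the unramified extension of $\Q_p$ of degree $f$.

\begin{definition}
Let $L/\Q$ be Galois and put $F=L\Q_p$. The \emph{local degree} of $L$ at $p$ is $d=[F:\Q_p]$. If it is finite, we write $e$ for the ramification index of $F/\Q_p$ and $q$ for the size of the residue field of $F(E[p^\infty])$, and we put $k=\ord_p(e)$.
\end{definition}

By Checcoli \cite{Che}, the fields considered in \cite{Fre2} are those whose Galois group has finite exponent. Our class is larger. For example, it contains the field of all totally $p$-adic numbers.

Let $\rho$ be the Galois representation on the Tate module $T_pE\cong\Z_p^2$. As $p\geq5$ is supersingular, the Frobenius endomorphism of the reduction of $E$ has square $-p$. By Honda's theory \cite{Hon}, the formal group of $E$ is therefore a Lubin--Tate group over $\Q_{p^2}$; compare \cite[Section 3]{Hab}. So \cite{LT} gives the following.

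\begin{itemize}
\item[(LT)] There is a subring $\cO\subset\Mat_2(\Z_p)$, isomorphic to the ring of integers of $\Q_{p^2}$, such that $\rho$ maps both $\Gal(\overline\Q_p/\Q_{p^2})$ and its inertia subgroup onto $\cO^*$.
\end{itemize}

\begin{lemma}
The number $q$ is a power of $p^2$ and $q\leq p^{2d}$. If $e=1$, then $q=p^{\operatorname{lcm}(2,d)}$.
\end{lemma}

\begin{proof}
The inertia group of $\Q_p(E[p])/\Q_p$ has order $p^2-1$, and it embeds into the multiplicative group of the residue field. So $\Q_p(E[p^\infty])$ contains $\Q_{p^2}$. By (LT) it is totally ramified over $\Q_{p^2}$. The claims follow on taking the compositum with $F$.
\end{proof}

\begin{example}
Let $q>1$ be a power of $p^2$ and let $L$ be the splitting field of
\[
X^{q-1}-\frac{1+p}{1-p}.
\]
This polynomial has a root in $\Z_p$ by Hensel's lemma. Hence $F=\Q_q$, and $L$ has the invariants $e=1$ and $q$. The roots have height $\log(\frac{p+1}{2})/(q-1)$. This is $1+O(1/(p\log p))$ times the bound in Theorem \ref{sharp} (ii).
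\end{example}

\begin{example}
Let $L$ have finite local degree at $p$. The field $F'=F\Q_q$ is Galois over $\Q_p$, has ramification index $e$ and residue field $\F_q$, and lies in $F(E[p^\infty])$. Let $L'\supset L$ be the field of all algebraic numbers whose minimal polynomial splits in $F'$. It has the same invariants $e$ and $q$ as $L$, and it contains only finitely many roots of unity. Fili \cite{Fil}, extending a result of Bombieri and Zannier \cite{BZ}, proved that
\[
\liminf_{\alpha\in L'}h(\alpha)\leq\frac{\log p}{e(q-1)}.
\]
So only the constant in Theorem \ref{sharp} (i) can be improved.
\end{example}

\section{Local preliminaries}\label{local}

From now on $L$ is fixed as well. We put $\Omega=L(\Et)$, $G=\Gal(\Omega/\Q)$ and $\Gamma=\rho(G)$. Places $w$ above $p$ are written as valuations with $w(p)=1$. Let $I\subset G$ be the inertia group of $\Omega/L$ at the place given by our embedding. Let $N$ be the smallest closed normal subgroup of $G$ that contains $I$.

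\begin{lemma}\label{setup}
The following hold.
\begin{enumerate}[(i)]
\item The representation $\rho$ is injective on $N$, and $N$ fixes all roots of unity of order prime to $p$.
\item The group $\rho(I)$ has index dividing $e$ in $\cO^*$. It contains $1+p^{k+1}\cO$.
\item The decomposition group over $\Q$ of the fixed place has an element whose image $\iota\in\Gamma$ acts on $\cO$ by conjugation as the non-trivial automorphism $x\mapsto\bar x$.
\item There is a central element $\varphi\in G$ that fixes every place above $p$ and induces $x\mapsto x^q$ on its residue field.
\end{enumerate}
\end{lemma}

\begin{proof}
By good reduction $I$ fixes the torsion points of order prime to $p$, and it fixes $L$. The same is then true of $N$. Together with the Weil pairing this gives (i). Part (ii) follows from (LT), because the absolute inertia group of $F$ has index $e$ in that of $\Q_p$. For (iii) take a Frobenius element over $\Q_p$. Its image normalizes $\cO^*$, hence $\cO$, and raises the tame quotient $\F_{p^2}^*$ to the $p$-th power.

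For (iv) take a Frobenius element of $\Gal(\overline\Q_p/F(E[p^\infty]))$. It is trivial on $L$ and on $T_pE$. Since $q$ is a power of $p^2$, it acts on the other Tate modules as a power of $-p$. So its restriction $\varphi$ to $\Omega$ is central. It has the required property at one place above $p$, and therefore at all of them.
\end{proof}

We identify $N$ with the normal subgroup $\rho(N)$ of $\Gamma$. Then $G$ acts on $N$ by conjugation through $\Gamma$. In particular, the scalar matrices in $N$ are central in $G$.

Let $K\subset\Omega$ be a finite Galois extension of $\Q$, and write $N_K$ for the image of $N$ in $\Gal(K/\Q)$. All places of $K$ above $p$ have the same weight in the product formula. Thus
\begin{equation}\label{mean}
\mean_{w\mid p}|w(y)|\cdot\log p\leq 2h(y)\qquad\text{for all }y\in K^*.
\end{equation}
Let $\breve F$ be the completion of the maximal unramified extension of $F$. For a place $w\mid p$ of $K$ we embed $K$ into $\overline\Q_p$ according to $w$ and put
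\[
I_w=\Gal(\breve FK/\breve F)\subset N_K .
\]
This is the image of a conjugate of $I$, so it is abelian. The values of $w$ on $K^*$ are multiples of $1/(e|I_w|)$. Let $J_w$ be the last non-trivial group in the ramification filtration of $I_w$, with $J_w=1$ if $I_w=1$. As $F/\Q_p$ is Galois, these groups depend only on $w$, and $J_{\sigma w}=\sigma J_w\sigma^{-1}$ for $\sigma\in\Gal(K/\Q)$. We put
\[
m=|J_w|,\qquad H=\langle J_w : w\mid p\rangle .
\]
We call $K$ \emph{tame} if $p\nmid|I_w|$; then $J_w=I_w$. Otherwise we call $K$ \emph{wild}; then $J_w$ is an elementary abelian $p$-group.

\begin{lemma}\label{series}
Let $\pi$ be a uniformizer of $\breve FK$. For $\tau\in J_w$ put $u_\tau=\tau(\pi)/\pi$ and $t_\tau=\varpi(u_\tau-1)$, where $\varpi=\pi$ if $K$ is tame and $\varpi=1$ if $K$ is wild. Then $w(t_\tau)\geq1/(em)$. For every $y\in K^*$ there is a power series $f_y$ with integral coefficients and constant term $1$ such that
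\[
\frac{\tau(y)}{y}=u_\tau^{a}\,f_y(t_\tau)\qquad\text{for all }\tau\in J_w,
\]
where $a=em\,w(y)$ if $K$ is tame and $a=0$ if $K$ is wild. In particular, $w(\tau(y)/y-1)\geq1/(em)$ if $K$ is wild or $w(y)=0$.
\end{lemma}

\begin{proof}
In the tame case $w(\pi)=1/(em)$. In the wild case let $l\geq1$ be the last jump in the lower numbering. Let $l'$ be the preceding jump, or $0$ if there is none. By the Hasse--Arf theorem \cite[IV, \S3]{Ser2}, the Herbrand function takes integer values at $l$ and $l'$. The difference of these values is $(l-l')/[I_w:J_w]$. Hence $l\geq[I_w:J_w]$, and $w(t_\tau)\geq l\,w(\pi)\geq 1/(em)$.

Now write $y=\pi^bQ(\pi)$, where $Q$ is a polynomial over the integers of $\breve F$ and $Q(\pi)$ is a unit. Then $\tau(y)/y=u_\tau^bQ(\pi u_\tau)/Q(\pi)$. So we can take $f_y(T)=Q(\pi+T)/Q(\pi)$ in the tame case and $f_y(T)=(1+T)^bQ(\pi+\pi T)/Q(\pi)$ in the wild case.
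\end{proof}

The next lemma turns a congruence into a height bound that is linear in the strength of the congruence. It combines the passage to $p$-th powers from \cite{ADZ} with a discriminant estimate as in \cite{BZ}.

\begin{lemma}\label{cong}
Let $\gamma\in K^*\setminus\mu_\infty$ and $0<s\leq1$. If $w(\gamma-1)\geq s$ for at least one third of the places $w\mid p$, then
\[
h(\gamma)\geq\frac{s\log p}{1700}.
\]
\end{lemma}

\begin{proof}
If $s<1/p$, the hypothesis also holds for $(\gamma^p,ps)$, and the conclusion for this pair is equivalent to the claim. So we may assume $s\geq1/p$. After increasing $s$ we may also assume that $s=1$ or that $w(\gamma-1)=s$ for some $w$. In the second case $w(\gamma^j-1)=s$ for all $j$ prime to $p$. So in both cases such a power $\gamma^j$ has degree at least $1/s$.

Let $j$ run through the first $60$ positive integers prime to $p$. Their mean is at most $37.5$. For each $j$ choose $\lceil1/s\rceil$ distinct conjugates of $\gamma^j$. Different $j$ give different heights, so we obtain $n=60\lceil1/s\rceil$ distinct numbers $x_1,\dots,x_n$. On average over $w\mid p$, at least $n/3$ of them satisfy $w(x_i-1)\geq s$. By convexity, the average number of pairs of such $x_i$ is at least $n(n-3)/18$. We apply the product formula to the Vandermonde determinant of the $x_i$, with Hadamard's inequality at the infinite places, and get
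\[
\frac{n(n-3)}{18}\,s\log p\leq\frac n2\log n+37.5\,n^2h(\gamma).
\]
Here $n\geq60$ and $\log n\leq\log(60p)\leq3.6\log p\leq0.06\,ns\log p$. Dividing by $n^2$ gives $(0.0527-0.03)\,s\log p\leq37.5\,h(\gamma)$.
\end{proof}

\section{Some group theory}

Let $\cR$ be the $\Z_p$-span of the $\Gamma$-conjugates of $\cO$. For $r\geq1$ put $U_r=1+p^r\cO$ and $R_r=1+p^r\cR$. A superscript $1$ denotes the elements of determinant one.

\begin{lemma}\label{closure}
We have $\cR=\cO\oplus\mathfrak a\iota$ for a possibly zero ideal $\mathfrak a\subset\cO$. It is a ring, and $N\subset\cR^*$. The smallest closed normal subgroups of $\Gamma$ that contain $U_r$ and $U_r^1$ are $R_r$ and $R_r^1$, respectively. The group $R_r^1/R_{r+1}^1$ is elementary abelian of order at most $p^3$.
\end{lemma}

\begin{proof}
We have $\Mat_2(\Z_p)=\cO\oplus\cO\iota$. Conjugation by $x\in\cO^*$ multiplies the second summand by $x/\bar x$, and these elements span $\cO$ over $\Z_p$. This gives the shape of $\cR$. As $\iota^2\in\cO$, it is a ring. Its unit group is closed and contains all conjugates of $I$.

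The map $1+p^rx\mapsto x$ identifies $R_r/R_{r+1}$ with $\cR/p\cR$. It embeds $R_r^1/R_{r+1}^1$ into the kernel of the trace, which has order at most $p^3$. The images of $U_r$ and $U_r^1$ are those of $\cO$ and of its trace zero part. By the definition of $\cR$, their conjugates span $\cR/p\cR$ and the kernel of the trace. This is true for every $r\geq1$, and the claim follows by successive approximation.
\end{proof}

\begin{lemma}\label{cases}
Let $K\subset\Omega$ be a finite Galois extension of $\Q$. Then $m\leq p^2$ and $|H|\leq p^{4k+4}$. Moreover, at least one of the following holds.
\begin{enumerate}[(a)]
\item $|I_w|\leq p+1$.
\item $J_w$ contains a non-trivial central element of $\Gal(K/\Q)$.
\item $m=p$, and $H$ is elementary abelian of order at most $p^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the fixed place. Suppose that $K$ is tame. Then $|I_w|$ divides $p^2-1$, and the image of the scalars of $I$ has index dividing $p+1$ in $I_w$. So (a) or (b) holds. The group $U_{k+1}\subset I$ acts trivially on $K$. By Lemma \ref{closure} so does $R_{k+1}$, and hence $|H|\leq|\cR/p^{k+1}\cR|\leq p^{4k+4}$.

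Suppose that $K$ is wild. The eigenspaces of the involution $\iota$ on $U_1$ are $1+p\Z_p$ and $U_1^1$. Both are isomorphic to $\Z_p$. The preimages of $J_w$ and of the trivial group in $I\cap U_1$ are stable under $\iota$, so they decompose accordingly. Hence $J_w=J^+\times J^-$, where both factors have order at most $p$ and $J^+$ is central. If $J^-\neq1$, then $J^-=U_r^1/U_{r+1}^1$ for some $r$. By Lemma \ref{closure} its conjugates generate a quotient of $R_r^1/R_{r+1}^1$. So $|H|\leq p^4$, and (b) or (c) holds according as $J^+$ is non-trivial or trivial.
\end{proof}

\begin{lemma}\label{quot}
Let $S$ be an open subgroup of $N$ that is normal in $\Gamma$.
\begin{enumerate}[(i)]
\item If $p\nmid[N:S]$, then every conjugate of $I$ maps onto $N/S$. So $N/S$ is cyclic of order dividing $p^2-1$. A subgroup of index at most $2$ in $\Gamma$ acts trivially on it.
\item If $\psi$ lies in a pro-$p$ subgroup of $\Gamma$, then every continuous character of $S$ of order prime to $p$ is invariant under conjugation by $\psi$.
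\item If $e=1$ and $p\mid[N:S]$, then the image of $I$ in $N/S$ has order at least $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a tilde denote the image in $\GL_2(\F_p)$. Quotients of $N$ and $S$ of order prime to $p$ are quotients of $\tilde N$ and $\tilde S$. For (iii) we assume that $I=\cO^*$ has an image of order less than $p$, and we show that $p\nmid[N:S]$. Under this assumption $S$ contains $U_1$, hence $R_1$. It also contains some $x\in\cO^*$ that is not scalar modulo $p$.

First let $\mathfrak a=\cO$. Then $\tilde\Gamma$ contains a non-split Cartan subgroup and does not normalize it. By \cite[Propositions 14 and 17]{Ser1} this forces $\tilde\Gamma=\GL_2(\F_p)$. A normal subgroup of this group is central or contains $\SL_2(\F_p)$, which is generated by elements of order $p$. So $\Gamma$ acts trivially on the largest quotients of $\tilde N$ and $\tilde S$ of order prime to $p$. This proves (i) and (ii). In (iii), $S$ contains $1+p\Mat_2(\Z_p)$ and $\tilde S$ contains $\SL_2(\F_p)$, so $p\nmid[N:S]$.

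Now let $\mathfrak a\subset p\cO$. Then $\tilde\Gamma$ lies in the normalizer of the cyclic group $\F_{p^2}^*$, which has order $2(p^2-1)$. So $\tilde N=\tilde I$ and $\tilde\psi=1$, and (i) and (ii) follow. In (iii), the Sylow $p$-subgroup of $N/R_1\subset(\cR/p\cR)^*$ is its intersection with the normal subgroup $1+(\mathfrak a/p\mathfrak a)\iota\cong\mathfrak a/p\mathfrak a$. On this intersection, taking the commutator with $x$ is multiplication by the unit $x/\bar x-1$. This map is injective, hence bijective. So the Sylow subgroup lies in $S/R_1$.
\end{proof}

\section{The tamely ramified case}

The Frobenius gives a bound for every $K$ as in section \ref{local}. It is useful when $I_w$ is small.

\begin{lemma}\label{frob}
Let $\beta\in K^*\setminus\mu_\infty$. Then
\[
h(\beta)\geq\frac{\log p}{1700\,e\,|I_w|\,(q+1)}.
\]
If $e=|I_w|=1$, then $h(\beta)\geq\log(p/2)/(q+1)$.
\end{lemma}

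\begin{proof}
The number $\gamma=\varphi(\beta)/\beta^q$ has height between $(q-1)h(\beta)$ and $(q+1)h(\beta)$. In particular, it is not a root of unity. Put $s=1/(e|I_w|)$. If $w(\beta)\neq0$ for at least half of the places $w\mid p$, then \eqref{mean} gives $h(\beta)\geq\frac14s\log p$. Otherwise $w(\gamma-1)\geq s$ for at least half of them, and Lemma \ref{cong} applies.

The last claim is the argument of \cite{ADv}. By considering $\beta$ or $\beta^{-1}$ we find
\[
|\varphi(\beta)-\beta^q|_w\leq p^{-1}\max(1,|\varphi(\beta)|_w)\max(1,|\beta|_w)^q
\]
for all $w\mid p$. The same holds with $1$ in place of $p^{-1}$ at the other finite places, and with $2$ at the infinite places. The product formula gives $\log(p/2)\leq(q+1)h(\beta)$.
\end{proof}

To use inertia we have to exclude roots of unity of $p$-power order.

\begin{definition}
We call $\beta\in\Omega^*$ \emph{reduced} if every root of unity of the form $g(\beta)/\beta$ with $g\in N$ has order prime to $p$.
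\end{definition}

We write $[\beta]$ for the class of $\beta$ in the vector space $\Omega^*\otimes\Q$, and $V(\beta)$ for the span of the classes of its conjugates. The Galois closure of $\Q(\beta)$ is denoted by $K(\beta)$. Let $\beta$ be reduced. By Lemma \ref{setup} (i), the stabilizer of $[\beta]$ in $N$ acts on $\beta$ through a character of order prime to $p$. Hence
\begin{equation}\label{moves}
\text{if $g\in N_{K(\beta)}$ has order $p$ and $g(\beta)\neq\beta$, then $g[\beta]\neq[\beta]$.}
\end{equation}
The following lemma holds for wild $K$ as well.

\begin{lemma}\label{common}
Let $\beta\in K^*$ be reduced. Suppose that $\tau$ lies in $J_w$ for every $w\mid p$ and that $\tau(\beta)\neq\beta$. Then
\[
h(\beta)\geq\frac{\log p}{3400\,em}.
\]
\end{lemma}

\begin{proof}
If $K$ is tame and $w(\beta)\neq0$ for at least half of the places $w\mid p$, we use \eqref{mean}. Otherwise Lemma \ref{series} shows that $\gamma=\tau(\beta)/\beta\neq1$ satisfies $w(\gamma-1)\geq1/(em)$ for at least half of them. So $\gamma$ is not a root of unity of order prime to $p$. As $\beta$ is reduced, $\gamma\notin\mu_\infty$. Now apply Lemma \ref{cong} and $h(\gamma)\leq2h(\beta)$.
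\end{proof}

\section{The wildly ramified case}

In case (c) of Lemma \ref{cases}, a given $\tau\neq1$ may lie in only about one in $p^2$ of the groups $J_w$. After taking a norm, a fixed proportion of these groups act in the same way.

\begin{lemma}\label{wild}
Let $\beta$ be reduced, and suppose that (c) holds for $K=K(\beta)$. Then
\[
h(\beta)\geq\frac{\log p}{3400\,ep^3}.
\]
\end{lemma}

\begin{proof}
The group $H$ is non-trivial and normal in $\Gal(K/\Q)$, so it moves $\beta$. By \eqref{moves} it moves $[\beta]$. Thus $[\beta]$ has a non-zero component in a non-trivial irreducible $\Q[H]$-module. Its kernel $H_0$ has index $p$ in $H$. Take $g\in H\setminus H_0$ and put
\[
\beta_0=\prod_{\sigma\in H_0}\sigma(\beta),\qquad\gamma=\frac{g(\beta_0)}{\beta_0}.
\]
Since $g-1$ is invertible on that module, $\gamma\notin\mu_\infty$. Also $h(\gamma)\leq2p^2h(\beta)$.

If $J_w\not\subset H_0$, there is $\tau\in J_w\cap gH_0$. Then $\gamma=\tau(\beta_0)/\beta_0$, and $w(\gamma-1)\geq1/(ep)$ by Lemma \ref{series}. Choose places $w_1,w_2,w_3$, not necessarily distinct, such that the $J_{w_i}$ generate $H$. For each $\sigma\in\Gal(K/\Q)$, one of the three groups $J_{\sigma w_i}$ is not contained in $H_0$. So the congruence holds for at least one third of all $w$, and Lemma \ref{cong} finishes the proof.
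\end{proof}

\section{Large ramification groups}

The bounds so far lose a factor $p$ in cases (a) and (c). We now recover it by working in higher dimension. The height of $\x\in\Gm^n(\overline\Q)$ is the Weil height of $(1:x_1:\dots:x_n)$. We need the following part of a theorem of Amoroso and Viada.

\begin{theorem}[{\cite[Theorem 1.2]{AV}}]\label{AV}
Let $n\geq2$, and let $Z\subsetneq\Gm^n$ be a closed subset defined over $\overline\Q$ by equations of degree at most $\delta$. Put $\theta=\delta\,(200n^5\log(n^2\delta))^{n^3}$. Then the points of $Z$ of height at most $1/\theta$ lie in a union of at most $\theta^n$ translates of proper subtori.
\end{theorem}

\begin{lemma}\label{interpol}
Let $n\geq2$ and $D\geq3$. There is a number $\Delta\leq D^{1/n}(c_n\log D)^{c_n}$, with $c_n$ effective and depending only on $n$, that has the following property. Let $X\subset\Gm^n(\overline\Q)$ consist of at most $D$ points of height at most $1/\Delta$, no two of which lie in the same translate of a proper subtorus. Then every function $X\to\overline\Q$ is given by a polynomial of degree at most $\Delta$.
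\end{lemma}

\begin{proof}
Put
\[
\delta=\lceil nD^{1/n}\rceil,\quad\Lambda=(200n^5\log(n^2\delta))^{n^3},\quad\Lambda'=2\,n!\,\Lambda^n,\quad\Delta=\delta\lceil\Lambda'\log D\rceil .
\]
Let $Y\subset X$ have at least two points. We claim that some polynomial of degree at most $\delta$ vanishes at $|Y|/\Lambda'$ or more points of $Y$, but not at all of them.

Let $\omega$ be the least degree of a non-zero polynomial that vanishes on $Y$. Then $\omega\leq\delta$, since $\binom{\delta+n}{n}>D$. Theorem \ref{AV} gives $|Y|\leq(\omega\Lambda)^n$. Let $r\geq2$ be the dimension of the space of functions on $Y$ given by polynomials of degree at most $\delta$. By the minimality of $\omega$,
\[
r\geq\binom{\omega-1+n}{n}\geq\frac{\omega^n}{n!}\geq\frac{2|Y|}{\Lambda'}.
\]
Some non-zero function in this space vanishes at $r-1\geq r/2$ points. This proves the claim.

Now take any non-empty $Y\subset X$. We apply the claim to $Y$, then to the points at which the polynomial does not vanish, and so on. After at most $\lceil\Lambda'\log D\rceil$ steps one point remains. The product of the polynomials has degree at most $\Delta$ and is non-zero at exactly one point of $Y$. So $Y$ is not the support of a linear relation between the evaluation maps in degree at most $\Delta$. These maps are therefore linearly independent.
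\end{proof}

\begin{proposition}\label{large}
There are effective constants $M$ and $p_0$, depending only on $k$, with the following property. Let $p\geq p_0$, $\beta\in\Omega^*$ and $K=K(\beta)$. Suppose that
\begin{enumerate}[(1)]
\item $H$ acts faithfully on $V(\beta)$,
\item every irreducible $\Q[G]$-constituent of $V(\beta)$ has dimension at least $\sqrt p$,
\item $m\geq M$.
\end{enumerate}
Then $h(\beta)\geq1/(ep^{3/2})$.
\end{proposition}

\begin{proof}
Assume that $h(\beta)<1/(ep^{3/2})$. We put
\[
A=4k+4,\qquad n=5A,\qquad B=2A+4,\qquad M=2(2B+3)B^n ,
\]
and further $\ell=\lceil A\log_2p\rceil$ and $\nu=4\ell^2$. By Lemma \ref{cases}, $|H|\leq p^A\leq2^\ell$. Throughout the proof $p$ is large in terms of $k$.

\emph{Step 1: independent conjugates.} We construct $\beta_1,\dots,\beta_n$, each a product of at most $\nu$ conjugates of $\beta$, such that for every $g\in H\setminus\{1\}$ the $n$ numbers $g(\beta_i)/\beta_i$ are multiplicatively independent.

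For each such $g$ choose an irreducible quotient $V_g$ of $V(\beta)$ on which $g$ acts non-trivially. The normal closure of $g$ in $\Gal(K/\Q)$ has no non-zero fixed vector in $V_g$. It lies in $H$, so it is generated by at most $\ell$ conjugates of $g$. Hence the fixed space of $g$ in $V_g$ has codimension at least $(\dim V_g)/\ell$.

Also, a subspace $W\subset V_g$ contains the image of $\sigma(\beta)$ for a proportion of at most $\dim W/\dim V_g$ of all $\sigma\in\Gal(K/\Q)$. To see this, choose a basis of $V_g$ among these images and note that each of its Galois translates has at most $\dim W$ members in $W$.

Suppose that $\beta_1,\dots,\beta_{i-1}$ have been chosen. Let $W_g\subset V_g$ be spanned by their images and the fixed space of $g$. It suffices to find $\beta_i$ whose image avoids $W_g$ for every $g$. Take $\beta_i=\prod_{j=1}^\nu\sigma_j(\beta)^{\epsilon_j}$, with $\sigma_j\in\Gal(K/\Q)$ and $\epsilon_j\in\{0,1\}$ independent and uniformly random. Fix $g$. Whatever $\sigma_1,\dots,\sigma_{j-1}$ are, the image of $\sigma_j(\beta)$ lies outside the span of $W_g$ and the preceding images with probability at least
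\[
\frac1\ell-\frac{n+\nu}{\sqrt p}\geq\frac1{2\ell}.
\]
If this happens for $r$ indices $j$, then the image of $\beta_i$ lies in $W_g$ for a proportion of at most $2^{-r}$ of the choices of the $\epsilon_j$. So the probability that it lies in $W_g$ is at most the expectation of $2^{-r}$, which is at most $(1-\frac1{4\ell})^\nu<2^{-\ell}$. There are fewer than $2^\ell$ elements $g$, so a suitable $\beta_i$ exists.

\emph{Step 2: the determinant.} Let $P$ be the power of $p$ with $Me\leq P<Mep$, and put $\x=(\beta_1^P,\dots,\beta_n^P)$. Then
\[
h(\x)\leq nP\nu\,h(\beta)\leq nM\nu\,p^{-1/2}\leq p^{-1/3}.
\]
By Step 1, no two of the points $g(\x)$ with $g\in H$ lie in the same translate of a proper subtorus. We apply Lemma \ref{interpol} with $D=p^A$; then $\Delta\leq p^{1/4}$. It gives $|H|$ exponent vectors $\lambda\in\Z_{\geq0}^n$ of degree at most $\Delta$ such that
\[
\mathcal D=\det\bigl(g(\x)^\lambda\bigr)_{g,\lambda}\neq0 .
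\]
For a place $v$ of $K$ put $\Pi_v=\prod_{g\in H}\max(1,|g(x_1)|_v,\dots,|g(x_n)|_v)^\Delta$. Then $|\mathcal D|_v\leq\Pi_v$ if $v$ is finite, and $|\mathcal D|_v\leq|H|^{|H|/2}\,\Pi_v$ if $v$ is infinite.

\emph{Step 3: the places above $p$.} We call a pair $(w,g)$ with $w\mid p$ and $g\in H$ \emph{good} if $|w(g(\beta_i))|\leq1/(eM\Delta)$ for all $i$. For fixed $w$ this depends only on the coset $J_wg$. By \eqref{mean}, the proportion of pairs that are not good is at most $2n\nu\,h(\beta)\,eM\Delta/\log p\leq\frac12$.

Fix a good pair and put $y_i=g(\beta_i)$. With the notation of Lemma \ref{series}, let $T_\tau=\varpi^P(u_\tau^P-1)$. Then $T_\tau\equiv t_\tau^P$ modulo $p$, so
\[
w(T_\tau)\geq\min\bigl(1,P/(em)\bigr)\geq M/m .
\]
Raising to the $P$-th power is additive modulo $p$. Hence that lemma gives
\[
\Bigl(\frac{\tau(y_i)}{y_i}\Bigr)^P=u_\tau^{Pa_i}\bigl(f_i(T_\tau)+p\,r_i(\tau)\bigr)\qquad\text{for all }\tau\in J_w .
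\]
Here $f_i$ is a power series with integral coefficients, $r_i$ is a function on $J_w$ with integral values, and $|a_i|\leq m/(M\Delta)$.

Consider the matrix $C$ with the entries $\prod_i(\tau(y_i)/y_i)^{P\lambda_i}$. Its rows are indexed by $\tau\in J_w$ and its columns by our vectors $\lambda$. We expand the entries and work modulo $p^B$. This removes the terms divisible by $T_\tau^b$ with $b\geq Bm/M$, and those divisible by some $(p\,r_i(\tau))^B$. The remaining powers of $T_\tau$ are polynomials in $u_\tau^P$. So every column of $C$ is congruent modulo $p^B$ to an integral combination of the functions
\[
\tau\longmapsto u_\tau^{Pa}\prod_{i=1}^nr_i(\tau)^{b_i},\qquad|a|\leq\frac{(B+1)m}{M},\quad0\leq b_i<B .
\]
As $m\geq M$, there are at most $(2B+3)B^nm/M=m/2$ such functions. By multilinearity, every $m\times m$ minor of $C$ has valuation at least $Bm/2$.

The rows of $\mathcal D$ indexed by $J_wg$ arise from $C$ by multiplying the column $\lambda$ by $g(\x)^\lambda$, and $J_w$ preserves $w$. So the Laplace expansion along all cosets of $J_w$ gives
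\[
|\mathcal D|_w\leq p^{-Bn_w/2}\,\Pi_w ,
\]
where $n_w$ is the number of $g$ for which $(w,g)$ is good.

\emph{Step 4: the product formula.} The mean of $n_w$ is at least $|H|/2$. We apply the product formula to $\mathcal D$ and divide by $|H|$ to get
\[
\frac B4\log p\leq\frac12\log|H|+\Delta\,h(\x)\leq\frac A2\log p+1 .
\]
Since $B/4=A/2+1$, this is a contradiction.
\end{proof}

\section{Descent and the final bound}

Let $\alpha\in\Omega^*\setminus\mu_\infty$. By (LT) there is $z\in G$ such that $\rho(z)$ is the scalar $2$. It need not fix $L$, but it commutes with $N$, and this is all that the descent of \cite{AZ} requires. For the whole section we put
\[
\beta=\frac{z(\alpha)}{\alpha^4}.
\]
We write the action of the group ring exponentially, so that $\beta^{g-1}=g(\beta)/\beta$.

\begin{lemma}\label{descent}
We have $0<h(\beta)\leq5h(\alpha)$. The classes $[\alpha]$ and $[\beta]$ have the same stabilizer in $N$. For every $f\in\Z[N]$ the number $\beta^f$ is reduced.
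\end{lemma}

\begin{proof}
For $\eta\in\Omega^*$ we have $3h(\eta)\leq h(\eta^{z-4})\leq5h(\eta)$. As $z$ commutes with $N$, this proves the first two claims. For $g\in N$ we have $(\beta^f)^{g-1}=\eta^{z-4}$ with $\eta=(\alpha^f)^{g-1}$. If this is a root of unity, then so is $\eta$. By the Weil pairing $z$ raises roots of unity of $p$-power order to the fourth power. So $\eta^{z-4}$ has order prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We apply Lemma \ref{cases} to $K=K(\beta)$. In case (a) we use Lemma \ref{frob}. In case (b) the central element lies in every $J_w$ and moves $\beta$, so we can use Lemma \ref{common}. In case (c) we use Lemma \ref{wild}. Since $m\leq p^2\leq q$, we always obtain
\[
5h(\alpha)\geq h(\beta)\geq\frac{\log p}{3400\,epq}.\qedhere
\]
\end{proof}

For Theorem \ref{sharp} we descend further, until Proposition \ref{large} applies.

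\begin{proposition}\label{moved}
Let $p$ be sufficiently large in terms of $k$, and suppose that $N$ does not fix $[\alpha]$. Then
\[
h(\alpha)\geq\frac1{ep^{7/4}},\qquad\text{or else}\qquad e>1\ \text{ and }\ h(\alpha)\geq\frac{\log p}{34000\,Me(q+1)}.
\]
\end{proposition}

\begin{proof}
\emph{First case: $p$ divides $|N_{K(\beta)}|$.} In a Sylow pro-$p$ subgroup of $N$ choose an element $\psi$ whose image in $N_{K(\beta)}$ has order $p$. After conjugating $\psi$ in $G$ we may assume $\psi(\beta)\neq\beta$. By \eqref{moves}, $\psi$ moves $[\beta]$. Put
\[
\beta_1=\beta^{\psi-1},\qquad\beta_2=\beta_1^{\psi-1},\qquad K=K(\beta_2).
\]
Then $h(\beta_2)\leq20h(\alpha)$. On $V(\beta)$ the operator $\psi-1$ is semisimple, so $V(\beta_2)=V(\beta_1)\neq0$. Every irreducible quotient of this module is generated by the image of $(\psi-1)[\beta_1]$. So $\psi$ acts on it with order $p$, and its dimension is at least $p-1$.

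Let $S$ be the kernel of the action of $N$ on $V(\beta_2)$. As $\beta_1$ is reduced, $S$ acts on $\beta_1$ through a character of order prime to $p$. By Lemma \ref{quot} (ii) it acts on $\psi(\beta_1)$ through the same character. So $S$ fixes $\beta_2$. Being normal in $G$, it fixes $K$. Therefore $N_K=N/S$ acts faithfully on $V(\beta_2)$.

If $m\geq M$, Proposition \ref{large} gives $20h(\alpha)\geq1/(ep^{3/2})$, and the first alternative follows. Now let $m<M$. As we may assume $p>M$, the field $K$ is tame and $|I_w|=m<p$. Lemma \ref{quot} (iii) shows that $e>1$, and Lemma \ref{frob} for $\beta_2$ gives the second alternative.

\emph{Second case: $p$ does not divide $m_0=|N_{K(\beta)}|$.} By Lemma \ref{quot} (i), $N_{K(\beta)}$ is cyclic and $m_0$ divides $p^2-1$. Let $\tau$ be a generator. We write $V(\beta)=\bigoplus_{r\mid m_0}V_r$, where the eigenvalues of $\tau$ on $V_r$ have order $r$. This decomposition does not depend on the generator, so it is stable under $G$. Let $m_1$ be the largest $r$ for which $[\beta]$ has a non-zero component in $V_r$. By hypothesis $m_1>1$.

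For each prime power $l^a$ that exactly divides $m_1$, let $b_l$ be the largest divisor of $m_0$ that is not divisible by $l^a$. Then $\tau^{b_l}-1$ is invertible on $V_r$ if $l^a\mid r$, and it is zero on $V_r$ otherwise. Put
\[
\beta_1=\beta^{\prod_{l\mid m_1}(\tau^{b_l}-1)},\qquad\beta_2=\beta_1^{\tau-1},\qquad K=K(\beta_2).
\]
Then $[\beta_1]$ and $[\beta_2]$ are non-zero elements of $V_{m_1}$. The number of primes dividing $p^2-1$ is $O(\log p/\log\log p)$. Hence $h(\beta_2)\leq p^{1/4}h(\alpha)$ for large $p$.

The element $\tau^{m_1}$ multiplies the reduced number $\beta_1$ by a root of unity of order prime to $p$. It multiplies $\tau(\beta_1)$ by the same root of unity, so it fixes $\beta_2$. It generates a normal subgroup of $\Gal(K(\beta)/\Q)$, so it fixes $K$. Therefore $N_K$ is cyclic of order $m_1$ and acts faithfully on $V(\beta_2)$. By Lemma \ref{quot} (i) we have $N_K=I_w=J_w=H$ for all $w$, and $m=m_1$.

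If $m\leq p$, we apply Lemma \ref{common} to $\beta_2$. If $m>p$, every constituent of $V(\beta_2)$ has dimension at least $|(\Z/m\Z)^*|\geq\sqrt m$, and we apply Proposition \ref{large}. Either way $h(\beta_2)\geq1/(ep^{3/2})$ for large $p$. This gives the first alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In part (i), Theorem \ref{explicit} allows us to assume that $p$ is large in terms of $k$. If $N$ does not fix $[\alpha]$, both parts follow from Proposition \ref{moved}, since $q\geq p^2$. So we assume that $N$ fixes $[\alpha]$.

(i) The group $N$ acts on each conjugate of $\beta$ through a character of order prime to $p$. Let $K=K(\beta)$. By Lemma \ref{quot} (i) we have $N_K=I_w=J_w$ for all $w$. If this group is trivial, we use Lemma \ref{frob}. Otherwise it moves $\beta$, and we use Lemma \ref{common} with $m\leq q$. In both cases $5h(\alpha)\geq(\log p)/(3400\,eq)$.

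(ii) Here we cannot afford the factor $5$, so we work with $\alpha$ itself. As $e=1$, we can choose $z$ in $I$. Then $\alpha^{z-1}$ is a root of unity. For a root of unity $\zeta$ of $p$-power order we have $\zeta\in\Omega$ and $\zeta^{z-1}=\zeta^3$. So after multiplying $\alpha$ by a suitable $\zeta$ we may assume that $\alpha^{z-1}$ has order prime to $p$. Then $(\alpha^{g-1})^{z-1}=(\alpha^{z-1})^{g-1}=1$ for all $g\in N$. Hence the root of unity $\alpha^{g-1}$ has order prime to $p$.

Thus $N$ acts on $\alpha$ through a character $\xi$ whose order $r$ is prime to $p$. Let $K=K(\alpha)$. By Lemma \ref{quot} (i), $I_w=N_K$ for all $w$, and $r$ divides $p^2-1$. If $r=1$, the claim is the last part of Lemma \ref{frob}.

Let $r>1$. Numbers fixed by $N$ have integral valuation at every $w\mid p$, and $\alpha^r$ is such a number. Conversely, if $w(\alpha^j)\in\Z$, then $\alpha^j$ is a power of $p$ times a unit at $w$. In that case $\xi^j$ is congruent to $1$ on $I_w$, hence trivial. So $w(\alpha)$ has exact denominator $r$ for every $w\mid p$. If $r\leq(p^2-1)/2$, then \eqref{mean} gives
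\begin{equation}\label{last}
h(\alpha)\geq\frac{\log p}{p^2-1},
\end{equation}
which is more than we claimed.

Finally let $r=p^2-1$. By Lemma \ref{quot} (i), a subgroup of index at most $2$ in $G$ centralizes $N_K$. As $|(\Z/r\Z)^*|>4$, it contains an element $\sigma$ that acts on the $r$-th roots of unity with an exponent $a\not\equiv\pm1\pmod r$. Then $N$ fixes $\sigma(\alpha)/\alpha^a$. For every $w\mid p$, the integers $b=r\,w(\alpha)$ and $b'=r\,w(\sigma(\alpha))$ are therefore odd and satisfy $b'\equiv ab\pmod r$. They cannot both lie in $\{1,-1\}$, so $|b|+|b'|\geq4$. Adding the inequalities \eqref{mean} for $\alpha$ and $\sigma(\alpha)$ gives \eqref{last} again.
\end{proof}

\end{document}
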